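\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\opt}{\mathrm{OPT}_k}
\newcommand{\collection}{\mathcal{C}}
\newcommand{\hkcut}{\textsc{Hypergraph-$k$-Cut}\xspace}
\newcommand{\mmh}{\textsc{Minmax-Hypergraph-$k$-Partition}\xspace}
\newcommand{\enumhkcut}{\textsc{Enum-Hypergraph-$k$-Cut}\xspace}
\newcommand{\enummmh}{\textsc{Enum-MinMax-Hypergraph-$k$-Partition}\xspace}
\newcommand{\mypara}[1]{\medskip\noindent{\bf #1}}

\title{A short proof of cut-set recovery for\\ hypergraph $k$-partitioning problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the structural theorem that Beideman, Chandrasekaran, and Wang used to count and enumerate optimum cut-sets for \hkcut and \mmh. It says that if the value of a cut equals the optimum $k$-cut value, then one can choose at most $2k-1$ terminals on each side of it so that every minimum cut between the terminals has the same cut-set as the given cut. We give a proof from first principles that takes about a page. It rests on one count for a single hyperedge, and it uses no induction, no partition uncrossing theorem, and no source minimal cuts. The proof lowers the number of terminals on each side to $2k-2$, which is optimal for every $k$. We also derive both enumeration theorems of that work, with smaller exponents.
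\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a hypergraph in which each hyperedge $e$ has a cost $c(e)>0$, and fix an integer $k$ with $2\le k\le |V|$. A \emph{$k$-partition} $(V_1,\ldots,V_k)$ divides $V$ into $k$ non-empty parts. A hyperedge \emph{crosses} a set $X\subseteq V$ if it meets both $X$ and $\overline{X}:=V\setminus X$. Write $\delta(X)$ for the set of these hyperedges and $d(X):=c(\delta(X))$ for their total cost. The \emph{$k$-cut-set} of a $k$-partition is $\delta(V_1,\ldots,V_k):=\bigcup_i\delta(V_i)$. Two objectives concern us.
\begin{enumerate}
\item \mmh asks for a $k$-partition minimizing $\max_i d(V_i)$. The $k$-cut-set of an optimum solution is a \emph{minmax-$k$-cut-set}.
\item \hkcut asks for a $k$-partition minimizing $c(\delta(V_1,\ldots,V_k))$. The $k$-cut-set of an optimum solution is a \emph{min-$k$-cut-set}, and its cost is denoted by $\opt$.
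\end{enumerate}

\mypara{The enumeration problem.}
Either problem can have exponentially many optimum partitions, for instance when $V$ is the only hyperedge. One therefore lists their $k$-cut-sets instead. The resulting problems are called \enummmh and \enumhkcut. Beideman, Chandrasekaran, and Wang \cite{BCW} solved both in deterministic polynomial time through a structural theorem on terminal cuts. The purpose of this note is to give a simpler proof of that theorem and of its consequences.

\subsection{Results}

Let $n:=|V|$ and $p:=\sum_{e\in E}|e|$. In running times we assume that $p\ge n$ (otherwise read $p+n$ for $p$), and hidden constants may depend on $k$. The structural theorem is stated in Section~\ref{sec:overview}. It has the following two consequences.

\begin{theorem}\label{thm:minmax}
An $n$-vertex hypergraph has at most $n^{4k^2-4k}$ minmax-$k$-cut-sets, and they can be listed deterministically in time $O(n^{4k^2-4k}p)$.
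\end{theorem}

\begin{theorem}\label{thm:kcut}
The min-$k$-cut-sets of an $n$-vertex hypergraph can be listed deterministically in time $O(n^{8k-11}p)$.
\end{theorem}

The corresponding bounds in \cite{BCW} are $O(n^{4k^2-2k})$ cut-sets and $O(kn^{4k^2-2k+1}p)$ time for the first problem, and $O(n^{16k-25}p)$ time for the second.

\subsection{Technical overview and main structural result}\label{sec:overview}

\mypara{Notation and background.}
We write $[q]:=\{1,\ldots,q\}$. A \emph{cut} is a $2$-partition $(X,\overline{X})$; its \emph{value} is $d(X)$ and its \emph{cut-set} is $\delta(X)$. For disjoint non-empty sets $S,T\subseteq V$, it is an \emph{$(S,T)$-terminal cut} if $S\subseteq X$ and $T\subseteq\overline{X}$, and $X$ is then its \emph{source set}. The hypergraph $G[X]$ has vertex set $X$ and keeps the hyperedges contained in $X$. The hypergraph $G-F$ is obtained by deleting the hyperedges in $F$.

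\begin{theorem}\label{thm:main}
Let $(U,\overline{U})$ be a cut with $d(U)\le\opt$. There are non-empty sets $S\subseteq U$ and $T\subseteq\overline{U}$, each of size at most $2k-2$, such that $\delta(A)=\delta(U)$ for every minimum $(S,T)$-terminal cut $(A,\overline{A})$.
\end{theorem}

The main structural theorem of \cite{BCW} (Theorem~1.4 in the arXiv version) is the case $d(U)=\opt$, with $2k-1$ in place of $2k-2$.

\mypara{The earlier proof.}
The only earlier proof we know is the one in \cite{BCW}. It first treats $T=\overline{U}$. Six claims analyze the source minimal minimum cuts that arise when one or two terminals are dropped from $S$. They lead to two applications of the partition uncrossing theorem of \cite{CC20,BCWdet}, whose own proof is an induction with a long case analysis. A last uncrossing step combines the two sides.

\mypara{The present proof.}
We choose $S$ and $T$ minimal at the same time. If $S$ has $q=2k-1$ terminals to spare for the argument, then each of them is needed to exclude some set $A_i$ of value at most $d(U)$. Any such sets will do. From $A_1,\ldots,A_q$ we form two $k$-partitions and $q-2$ cuts between $S$ and $T$. Each of these $q$ new objects costs at least $d(U)$, and no hyperedge crosses more new objects than old ones. So every hyperedge crosses equally many. However, the two $k$-partitions use only $2k-2$ of the indices, and a suitable choice of the unused index makes some hyperedge cross fewer.

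\mypara{Organization.}
Section~\ref{sec:count} contains the count, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. These two sections use no outside result. Sections~\ref{sec:kcut} and~\ref{sec:minmax} deduce Theorems~\ref{thm:kcut} and~\ref{thm:minmax}. Section~\ref{sec:lower} shows that $2k-2$ terminals can be necessary.

\subsection{Related work}

\mypara{Terminal cuts and uncrossing.}
Goldschmidt and Hochbaum \cite{GH} used terminal cuts with few terminals to find minimum $k$-cuts in graphs. Kamidoi, Yoshida, and Nagamochi \cite{KYN} developed the method, and Chandrasekaran and Chekuri \cite{CC20,CC21} extended it to the two hypergraph problems above. Cuts with $d(U)<\opt$ were treated in \cite{BCWdet}, which also shows that two source terminals suffice for $k=2$ when the source minimal cut is used.

We keep two ideas from this line of work. The first is to take a minimal set of terminals excluding all cuts that have value at most $d(U)$ and the wrong cut-set. This is done for one side in \cite{BCW}. The second is to obtain a $k$-partition by splitting off the private parts of $k-1$ excluded sets, with each hyperedge charged at most twice. This is from \cite{CC20}, following \cite{KYN}. Our contribution is Lemma~\ref{lem:count}, which holds for arbitrary sets, together with the treatment of the equality case.

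\mypara{Inequalities for several cuts.}
Replacing a family of sets by its level sets is a standard device in submodular optimization \cite{Lov}. Checking a cut inequality one hyperedge at a time is also standard; see \cite{BCHS} for a systematic use. For graphs and three sets, Lemma~\ref{lem:count} gives the submodular triple inequality, which Goemans and Ramakrishnan \cite{GR} used to recover near-minimum cuts from terminals. The apparent lack of a version for more sets is noted in \cite{BCWapx}, where the inductive uncrossing lemma is used instead. Lemma~\ref{lem:count} is such a version.

\mypara{Enumeration algorithms.}
Our algorithms are variants of those in \cite{BCW}. One halves $k$ recursively, as in \cite{KYN,CC20}. The other guesses a subset of each part that has the same cut-set as the part; these are the $k$-cut-set representatives of \cite{BCW}.

\subsection{Preliminaries}

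The following published facts are needed only for the algorithms, where \cite{BCW} uses them too.
\begin{itemize}
\item[(F1)] For disjoint non-empty $S,T\subseteq V$, there is a minimum $(S,T)$-terminal cut whose source set lies in the source set of every other one. This \emph{source minimal} cut can be computed in time $O(np)$ by a maximum flow computation; see \cite{CX}.
\item[(F2)] An $n$-vertex hypergraph has $O(n^{2k-2})$ min-$k$-cut-sets \cite{CXY}.
\end{itemize}
Fact (F2) enters only the running time in Theorem~\ref{thm:kcut}.

\section{A count for one hyperedge}\label{sec:count}

Let $A_1,\ldots,A_q\subseteq V$ be arbitrary. The \emph{level} of a vertex $v$ is the number of indices $i$ with $v\in A_i$. Define the \emph{private parts} and the \emph{level sets} by
\[
Y_i:=\{v\in A_i: v\text{ has level }1\},\qquad
L_j:=\{v\in V: v\text{ has level at least }j\}.
\]
For a hyperedge $e$, put
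\begin{align*}
a(e)&:=|\{i\in[q]: e\in\delta(A_i)\}|,\\
y(e)&:=|\{i\in[q]: e\in\delta(Y_i)\}|,\\
\ell(e)&:=|\{j\in\{3,\ldots,q\}: e\in\delta(L_j)\}|.
\end{align*}

\begin{lemma}\label{lem:count}
Every hyperedge $e$ satisfies
\[
\text{\rm(i)}\quad y(e)\le a(e)
\qquad\text{and}\qquad
\text{\rm(ii)}\quad \min\{y(e),2\}+\ell(e)\le a(e).
\]
\end{lemma}

\begin{proof}
(i) A hyperedge that crosses no $A_i$ crosses no private part, which settles the case $y(e)\le1$. Suppose that $y(e)\ge2$. If $e$ crosses $Y_i$, then it meets $Y_i\subseteq A_i$ and also a second private part, which is disjoint from $A_i$. Hence $e$ crosses $A_i$.

(ii) By (i), we may assume that $\ell(e)>0$. Let $m$ and $M$ be the smallest and the largest level of a vertex of $e$. Then $e$ crosses $L_j$ exactly when $m<j\le M$, so $\ell(e)=M-\max\{m,2\}$. Let $h$ be the number of indices $i$ with $e\subseteq A_i$. At least $M$ of the sets $A_i$ meet $e$, so $a(e)\ge M-h$. It remains to check that
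\[
h+\min\{y(e),2\}\le\max\{m,2\}.
\]
If $y(e)=0$, this holds because $h\le m$. If $y(e)=1$, then $e$ has a vertex of level $1$, so $h\le1$. If $y(e)\ge2$, then $h=0$, because no $A_i$ meets two different private parts.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $X\subseteq V$ a \emph{rival} if $d(X)\le d(U)$ and $\delta(X)\ne\delta(U)$. The complement of a rival is a rival. Say that $X$ \emph{separates} two sets if it contains one and is disjoint from the other. No rival separates $U$ and $\overline{U}$. So we can choose non-empty sets $S\subseteq U$ and $T\subseteq\overline{U}$ that no rival separates, with $|S|+|T|$ as small as possible. A minimum $(S,T)$-terminal cut has value at most $d(U)$ and its source set is not a rival, so its cut-set is $\delta(U)$. By symmetry, it suffices to show that $|S|\le2k-2$.

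Suppose that $S$ contains distinct vertices $s_1,\ldots,s_q$, where $q:=2k-1$. By minimality, for each $i\in[q]$ some rival $A_i$ separates $S\setminus\{s_i\}$ and $T$. It does not separate $S$ and $T$. After taking complements if necessary, we therefore have
\[
T\subseteq A_i\qquad\text{and}\qquad A_i\cap S=\{s_i\}.
\]
Use the notation of Section~\ref{sec:count} for these sets. Vertices of $T$ have level $q$, and vertices of $S$ have level at most $1$. Thus $L_3,\ldots,L_q$ separate $S$ and $T$ and are not rivals, which means that
\begin{equation}\label{eq:levels}
d(L_j)\ge d(U),\text{ with equality only if }\delta(L_j)=\delta(U)\qquad(3\le j\le q).
\end{equation}

For each $r\in[q]$, split $[q]\setminus\{r\}$ into two sets $I$ and $J$ of size $k-1$, and put
\[
F_r:=\bigcup_{i\in I}\delta(Y_i),\qquad F'_r:=\bigcup_{i\in J}\delta(Y_i).
\]
The private parts are pairwise disjoint, avoid $T$, and are non-empty since $s_i\in Y_i$. Any $k-1$ of them form a $k$-partition with the rest of $V$. So $F_r$ and $F'_r$ are $k$-cut-sets, and each costs at least $\opt\ge d(U)$. Let $x_r(e)\in\{0,1,2\}$ count how many of $F_r,F'_r$ contain $e$. Since $I$, $J$, and $\{r\}$ are disjoint,
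\begin{equation}\label{eq:spare}
x_r(e)\le y(e),\text{ with strict inequality if }e\in\delta(Y_r).
\end{equation}
Lemma~\ref{lem:count}(ii) now gives $x_r(e)+\ell(e)\le a(e)$. Multiplying by $c(e)$ and summing over $e$ yields the middle inequality in
\begin{equation}\label{eq:chain}
q\,d(U)\;\le\;c(F_r)+c(F'_r)+\sum_{j=3}^q d(L_j)\;\le\;\sum_{i=1}^q d(A_i)\;\le\;q\,d(U).
\end{equation}

Equality must hold term by term. Hence $d(A_1)=d(U)$, and $\delta(L_j)=\delta(U)$ for $3\le j\le q$ by \eqref{eq:levels}. As costs are positive, also $x_r(e)+\ell(e)=a(e)$ for every $e$ and every $r$. The sets $\delta(A_1)$ and $\delta(U)$ are different and have the same cost, so there is a hyperedge $e\in\delta(A_1)\setminus\delta(U)$. It has $\ell(e)=0$, and therefore
\[
x_r(e)=a(e)\ge1\qquad\text{for every }r\in[q].
\]
In particular, $e$ crosses some private part. Choose $r$ with $e\in\delta(Y_r)$. Then \eqref{eq:spare} and Lemma~\ref{lem:count}(i) give $x_r(e)<y(e)\le a(e)$, a contradiction.
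\end{proof}

\begin{remark}
The algorithms in \cite{BCW} also rely on the following theorem of \cite{BCWdet}. If $d(U)<\opt$, $s\in U$, and $t\in\overline{U}$, then $(U,\overline{U})$ is the unique minimum $(S,T)$-terminal cut for some $S\ni s$ and $T\ni t$ of size at most $2k-2$. We do not need this theorem, but the same argument proves it. Call $X$ a rival if $d(X)\le d(U)$ and $X\notin\{U,\overline{U}\}$, and minimize $|S|+|T|$ subject also to $s\in S$ and $t\in T$. If $|S|>2k-2$, take $q:=2k-2$ terminals of $S$ other than $s$, and split all of $[q]$ into $I$ and $J$. Then \eqref{eq:chain} holds with its first inequality strict, which is impossible.
\end{remark}

Let $\collection$ consist of the source sets of the source minimal minimum $(S,T)$-terminal cuts, over all disjoint non-empty $S,T\subseteq V$ of size at most $2k-2$. Then $|\collection|\le n^{4k-4}$, and $\collection$ can be computed in time $O(n^{4k-3}p)$ by (F1). Both algorithms use Theorem~\ref{thm:main} in the following form.

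\begin{corollary}\label{cor:list}
For every cut $(U,\overline{U})$ with $d(U)\le\opt$, some $A\in\collection$ satisfies $A\subseteq U$ and $\delta(A)=\delta(U)$.
\end{corollary}

\begin{proof}
Take $S$ and $T$ from Theorem~\ref{thm:main}, and let $A$ be the corresponding member of $\collection$. Then $\delta(A)=\delta(U)$. So $(U,\overline{U})$ is also a minimum $(S,T)$-terminal cut, and $A\subseteq U$ by (F1).
\end{proof}

\section{Algorithm for \enumhkcut}\label{sec:kcut}

Put $k_1:=\lfloor k/2\rfloor$ and $k_2:=\lceil k/2\rceil$. The procedure $\textsc{List}(G,k)$ returns $\{\emptyset\}$ if $k=1$. Otherwise it computes $\collection$ and does the following for each $A\in\collection$.
\begin{enumerate}
\item If $G-\delta(A)$ has at least $k$ components, record $\delta(A)$.
\item If not, consider each union $X$ of components of $G-\delta(A)$ with $|X|\ge k_1$ and $|\overline{X}|\ge k_2$. Record $\delta(X)\cup F_1\cup F_2$ for all $F_1\in\textsc{List}(G[X],k_1)$ and $F_2\in\textsc{List}(G[\overline{X}],k_2)$.
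\end{enumerate}
It returns the recorded sets of least cost, without repetitions.

\begin{proof}[Proof of Theorem~\ref{thm:kcut}]
We show by induction on $k$ that the procedure returns exactly the min-$k$-cut-sets. This is clear for $k=1$. For $k\ge2$, deleting a recorded set leaves at least $k$ components, so the set contains a $k$-cut-set. Its cost is thus at least $\opt$, with equality only if it is a min-$k$-cut-set. It remains to show that every min-$k$-cut-set $F=\delta(V_1,\ldots,V_k)$ is recorded.

Let $U:=V_1\cup\cdots\cup V_{k_1}$. Since $\delta(U)\subseteq F$, Corollary~\ref{cor:list} gives $A\in\collection$ with $\delta(A)=\delta(U)$. If step~1 applies to $A$, then $d(U)\ge\opt$, so the recorded set $\delta(U)$ equals $F$. Otherwise step~2 considers $X=U$. Now $F$ is the disjoint union of $\delta(U)$, a $k_1$-cut-set of $G[U]$, and a $k_2$-cut-set of $G[\overline{U}]$. The last two have minimum cost, since a cheaper partition of either side would give a cheaper $k$-partition of $G$. By induction, $F$ is recorded.

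Let $N(k)$ bound the running time on hypergraphs with at most $n$ vertices and size at most $p$, so $N(1)=O(1)$. Each $A$ gives fewer than $2^k$ sets $X$. By (F2), each $X$ gives $O(n^{2k-4})$ pairs $(F_1,F_2)$. Repetitions are removed by radix sorting incidence vectors. Hence
\[
N(k)=O(n^{4k-4})\cdot\bigl(np+n^{2k-4}p+N(k_1)+N(k_2)\bigr).
\]
For $k\ge2$, each of $1$, $2k-4$, and $8k_2-11$ is at most $4k-7$. By induction, the sum in parentheses is $O(n^{4k-7}p)$, and so $N(k)=O(n^{8k-11}p)$.
\end{proof}

\section{Algorithm for \enummmh}\label{sec:minmax}

Compute $\collection$ and do the following for each tuple $(U_1,\ldots,U_k)$ of pairwise disjoint members of $\collection$.
\begin{enumerate}
\item Set $F:=\bigcup_i\delta(U_i)$, and set $P_i:=U_i$ for all $i\in[k]$.
\item For each component $C$ of $G-F$ that avoids $\bigcup_iU_i$, pick an index $i$ with $\delta(C)\subseteq\delta(U_i)$ and add $C$ to $P_i$. If there is no such index, discard the tuple.
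\item If the tuple was not discarded, record $(P_1,\ldots,P_k)$.
\end{enumerate}
Return the $k$-cut-sets of the recorded tuples that minimize $\max_id(P_i)$, without repetitions.

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
Each $U_i$ is a non-empty union of components of $G-F$, so every recorded tuple is a $k$-partition. Let $(V_1,\ldots,V_k)$ be optimum for \mmh. It suffices to show that an optimum partition with the same $k$-cut-set is recorded.

Every part of an optimum solution to \hkcut has value at most $\opt$. Hence $\max_id(V_i)\le\opt$, and Corollary~\ref{cor:list} gives sets $U_i\in\collection$ with $U_i\subseteq V_i$ and $\delta(U_i)=\delta(V_i)$. For this tuple, $F=\delta(V_1,\ldots,V_k)$. A component $C$ of $G-F$ lies in some $V_i$. Each hyperedge of $\delta(C)$ belongs to $F$ and meets $V_i$, so it belongs to $\delta(V_i)=\delta(U_i)$. Thus the tuple is not discarded.

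A hyperedge that crosses a union of sets crosses one of them. Whichever indices step~2 picks, we therefore have $\delta(P_i)\subseteq\delta(U_i)=\delta(V_i)$ for all $i$. So $(P_1,\ldots,P_k)$ is optimum and its $k$-cut-set is contained in $F$. Conversely, each $e\in F$ crosses two distinct parts $V_i$ and $V_j$. It then meets both $U_i\subseteq P_i$ and $U_j\subseteq P_j$. Hence $\delta(P_1,\ldots,P_k)=F$.

There are at most $|\collection|^k\le n^{4k^2-4k}$ tuples, and each yields at most one $k$-cut-set. A tuple is processed with $O(k)$ scans of the vertex--hyperedge incidences. The total time, including the computation of $\collection$, is $O(n^{4k^2-4k}p)$.
\end{proof}

\section{A lower bound on the number of terminals}\label{sec:lower}

The bound in Theorem~\ref{thm:main} is attained already in graphs.

\begin{lemma}
For every $k\ge2$, there is a graph with a cut $(U,\overline{U})$ of value $\opt$ with the following property. If $S\subseteq U$ and $T\subseteq\overline{U}$ are non-empty and every minimum $(S,T)$-terminal cut has cut-set $\delta(U)$, then $|S|\ge2k-2$.
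\end{lemma}

\begin{proof}
Join each of $u_1,\ldots,u_{2k-2}$ to two further vertices $z$ and $t$ by edges of unit cost. A $k$-partition that separates $z$ and $t$ cuts each of the $2k-2$ paths $z\,u_i\,t$. Any other $k$-partition puts at least $k-1$ of the $u_i$ outside the part containing $z$ and $t$, and cuts both edges at each of them. Isolating $u_1,\ldots,u_{k-1}$ costs exactly $2k-2$. Hence $\opt=2k-2$.

Let $U:=V\setminus\{t\}$, so that $d(U)=\opt$. For $S$ and $T$ as in the statement, the minimum $(S,T)$-terminal cuts have value $d(U)$. The set $U\setminus\{u_i\}$ has the same value as $U$ and a different cut-set, so it cannot contain $S$. Thus $u_i\in S$ for every $i$.
\end{proof}

\section{Conclusion}

The cut-set recovery theorem of \cite{BCW} follows, with the optimal number of terminals, from a minimal choice of terminals and Lemma~\ref{lem:count}. The exponent in Theorem~\ref{thm:kcut} still depends on (F2), which is proved by random contraction. Can a count like the one in Section~\ref{sec:count} show directly that the number of min-$k$-cut-sets is $n^{O(k)}$?

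\begin{thebibliography}{99}

\bibitem{BCHS}
N.~Bao, N.~Cheng, S.~Hern\'andez-Cuenca, and V.~P.~Su,
\emph{The quantum entropy cone of hypergraphs}, arXiv:2002.05317, 2020.

\bibitem{BCWdet}
C.~Beideman, K.~Chandrasekaran, and W.~Wang,
\emph{Deterministic enumeration of all minimum cut-sets and $k$-cut-sets in hypergraphs for fixed $k$}, arXiv:2110.14815, 2021.

\bibitem{BCW}
C.~Beideman, K.~Chandrasekaran, and W.~Wang,
\emph{Counting and enumerating optimum cut sets for hypergraph $k$-partitioning problems for fixed $k$}, arXiv:2204.09178, 2022. Also in ICALP 2022 and Math. Oper. Res. (2024), 2579--2601. Comparisons in the text refer to the arXiv version.

\bibitem{BCWapx}
C.~Beideman, K.~Chandrasekaran, and W.~Wang,
\emph{Approximate minimum cuts and their enumeration}, arXiv:2211.16747, 2022.

\bibitem{CC20}
K.~Chandrasekaran and C.~Chekuri,
\emph{Hypergraph $k$-cut for fixed $k$ in deterministic polynomial time}, FOCS 2020; arXiv:2009.12442.

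\bibitem{CC21}
K.~Chandrasekaran and C.~Chekuri,
\emph{Min-max partitioning of hypergraphs and symmetric submodular functions}, SODA 2021.

\bibitem{CXY}
K.~Chandrasekaran, C.~Xu, and X.~Yu,
\emph{Hypergraph $k$-cut in randomized polynomial time}, Math. Program. \textbf{186} (2021), 85--113.

\bibitem{CX}
C.~Chekuri and C.~Xu,
\emph{Minimum cuts and sparsification in hypergraphs}, SIAM J. Comput. \textbf{47} (2018), 2118--2156.

\bibitem{GR}
M.~X.~Goemans and V.~S.~Ramakrishnan,
\emph{Minimizing submodular functions over families of sets}, Combinatorica \textbf{15} (1995), 499--513.

\bibitem{GH}
O.~Goldschmidt and D.~S.~Hochbaum,
\emph{A polynomial algorithm for the $k$-cut problem for fixed $k$}, Math. Oper. Res. \textbf{19} (1994), 24--37.

\bibitem{KYN}
Y.~Kamidoi, N.~Yoshida, and H.~Nagamochi,
\emph{A deterministic algorithm for finding all minimum $k$-way cuts}, SIAM J. Comput. \textbf{36} (2007), 1329--1341.

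\bibitem{Lov}
L.~Lov\'asz,
\emph{Submodular functions and convexity}, Mathematical Programming: The State of the Art, Springer, 1983, 235--257.

\end{thebibliography}

\end{document}
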